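# Hausdorff measure of limsup sets for arbitrary reference measures, and a converse to the Hausdorff–Cantelli lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the general principle of Hussain and Simmons for the Hausdorff measure of limsup sets. The reference measure may be arbitrary, the hypothesis is a pointwise condition with no uniform constants, and the conclusion loses no constant. This gives a mass transference principle for Hausdorff measure with non-doubling reference measures. We also determine the almost sure Hausdorff measure of the limsup of any sequence of independent random open sets.

## 1. Setting and known results

Let $X$ be a complete separable metric space. Balls $B=B(x,r)$ are closed unless stated otherwise, $\lambda B=B(x,\lambda r)$, and $|C|$ is the diameter of $C$.

A *gauge* is a continuous nondecreasing function $f$ on $[0,\infty)$ that vanishes only at $0$. For $0<t\le\infty$, let $\mathcal H^f_t(A)$ be the infimum of the *cost* $\sum f(|C_i|)$ over countable covers of $A$ by bounded sets of diameter at most $t$. Write $\mathcal H^f_0=\mathcal H^f$ for the Hausdorff measure and $\Phi=\mathcal H^f_\infty$ for the content. These all have the same null sets.

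Our only standing assumption is that, for some $\kappa$,
$$\Phi(B(x,10r))\le\kappa f(r)\qquad(x\in X,\ r>0).\tag{D}$$
This holds in every $X$ if $f$ is doubling. It holds for every gauge if $X$ is a doubling space, such as $\mathbb R^d$.

We study $G=\bigcap_kU_k$ with $U_k$ open. For $G=\limsup E_n$ with $E_n$ open, we always take $U_k=\bigcup_{n\ge k}E_n$.

**The Hussain–Simmons principle [HS].** Let $X$ be Ahlfors $\delta$-regular. Let $f(r)/r^\delta$ be decreasing and tend to $\infty$ as $r\to0$. Fix $C_0>0$ and assume:

$(*)$ For every ball $B_0$ and every $k$, some probability measure $\nu$ supported in $U_k\cap B_0$ satisfies $\nu(B(x,\rho))\lesssim\max\{(\rho/|B_0|)^\delta,f(\rho)/C_0\}$ for all $x,\rho$.

Then $\mathcal H^f(G\cap B_0)\gtrsim C_0$ for every ball $B_0$. (Completeness is implicit in their proof.) This implies the mass transference principle of Beresnevich and Velani [BV].

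The strongest later results I know are the following.

* **Regular spaces.** He [He1, Theorem 2.4 and Corollary 2.6], extending [KR, Zh], treats compact spaces with $\mu(B(x,r))\asymp g(r)$, where $g$ is doubling and $f/g$ is nonincreasing. He assumes $\Phi(U_k\cap B)\ge c\mu(B)$, with one constant $c$, along a sequence of shrinking balls whose limsup has full measure. He obtains $\Phi(G\cap B)\ge c'\Phi(B)$ for all balls, full $\mathcal H^f$-measure, and stability under countable intersections.
* **Complete spaces.** Eriksson-Bique [EB] replaces Ahlfors regularity by uniform content bounds on balls, and obtains content bounds up to a constant. His transference theorem uses two doubling gauges with monotone ratio. (His gauges, unlike ours, may depend on the centre of the ball.)
* **Arbitrary measures.** Daviaud [Da] introduced the essential content and proved a transference principle for arbitrary probability measures on $\mathbb R^d$. It bounds the dimension, but does not give the Hausdorff measure for the prescribed gauge. The principle in [He2] also concerns dimension.
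* **Random sets.** For Haar-random translates of open sets, the dimension was found in [FJJS] and a content criterion in [EB]. For balls of radii $n^{-1/s}$ whose centres have an arbitrary law $\mu$, the dimension is $s$ when $s\le\overline{\dim}_H\mu$ [JJMS], as conjectured in [EP]. For general radii, [JJMS] gives bounds and shows that no formula in terms of local dimensions and the critical exponent of the radii exists. The paper [JMS] shows that the value conjectured in [EP] is in general only a lower bound. It also determines which analytic sets are hit by random covering sets formed from open sets.

Here $\overline{\dim}_H\mu=\inf\{\dim_HA:\mu(X\setminus A)=0\}$.

## 2. New results

Let $\mu$ be any outer measure on $X$. Borel measures are identified with their outer measures. Following [Da], put
$$\mathcal H^{f,\mu}_t(A)=\inf\{\mathcal H^f_t(A\setminus N):\mu(N)=0\}.$$

**Theorem A.** Suppose that for every $k$ and $\mu$-almost every $x$ there are $c=c(k,x)>0$ and balls $B\ni x$ of arbitrarily small radius with
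$$\mathcal H^{f,\mu}_\infty(U_k\cap B)\ge c\,\mu(5B).\tag{H}$$
Then, for every open $V$ and every $t\in[0,\infty]$,
$$\mathcal H^f_t(G\cap V)\ge\mathcal H^{f,\mu}_t(V).$$
If also $\mu$ vanishes on sets of finite $\mathcal H^f$-measure and $\mu(V)>0$, then $G\cap V$ is not $\sigma$-finite for $\mathcal H^f$.

No doubling of $\mu$ is assumed, nor any monotonicity relating $f$ to $\mu$. Ordinary content cannot replace essential content in (H). To see this, take $f(r)=r^{1/2}$, length on the horizontal axis of $\mathbb R^2$, and $U_k=\{0<|x_2|<1/k\}$.

In the settings of [HS] and [He1], the condition becomes necessary and sufficient.

**Corollary 1.** Let $\mu$ be a Borel measure with $\mu(B(x,r))\asymp g(r)$ for all $x$ and all $r\le r_0$, where $g$ is a doubling gauge. Let $f/g$ be nonincreasing and tend to $\infty$ at $0$. The following are equivalent.

(a) For every $k$ and $\mu$-almost every $x$, $\ \limsup_{r\to0}\Phi(U_k\cap B(x,r))/g(r)>0$.

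(b) $\mathcal H^f_t(G\cap V)=\mathcal H^f_t(V)$ for all open $V$ and all $t\in[0,\infty]$.

They imply that $G\cap V$ is not $\sigma$-finite for $\mathcal H^f$ whenever $V$ is open and nonempty. When $g(r)=r^\delta$, they follow from $(*)$ for a single value of $C_0$.

Compared with [He1], the constant in the hypothesis may degenerate with both $k$ and $x$. In the conclusion, $c'$ becomes $1$, and infinite measure becomes non-$\sigma$-finite measure.

As in [Da], a sequence of balls $(B_n)$ is *$\mu$-asymptotically covering* if there is $\gamma>0$ with the following property. For every $k$, each open set $\Omega$ contains finitely many disjoint balls $B_n$ with $n\ge k$ and total measure at least $\gamma\mu(\Omega)$.

**Corollary 2.** Let $\mu$ be a finite Borel measure, let $B_n$ be balls with radii tending to $0$, let $E_n\subset B_n$ be open, and let $c>0$. Assume one of the following.

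(i) $\limsup B_n$ has full measure, and $\mathcal H^{f,\mu}_\infty(E_n)\ge c\mu(5B_n)$ for all $n$.

(ii) $X=\mathbb R^d$ with any norm, $(B_n)$ is $\mu$-asymptotically covering, and $\mathcal H^{f,\mu}_\infty(E_n)\ge c\mu(B_n)$ for all $n$.

Then the conclusions of Theorem A hold for $G=\limsup E_n$. In particular, if $f(r)=r^s$ and $0<s<\overline{\dim}_H\mu$, then $\mathcal H^s(G)=\infty$.

Case (ii) is Daviaud's hypothesis, so it upgrades his dimension bound to a Hausdorff measure statement.

For the random result, fix a countable base $(O_j)$ of $X$. By *independent random open sets* we mean $E_n=\bigcup_{j\in J_n}O_j$, where the $J_n$ are independent random subsets of $\mathbb N$ with arbitrary laws. Call a deterministic set $A$ *convergent* if
$$\sum_n\mathbb E\,\mathcal H^f_\infty(A\cap E_n)<\infty,$$
using outer expectation if necessary. Let $\mathcal N_f$ be the family of countable unions of convergent sets.

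**Theorem B.** Let $G=\limsup E_n$, where the $E_n$ are independent random open sets. For every analytic $F\subset X$ and every $t\in[0,\infty]$, almost surely
$$\mathcal H^f_t(F\cap G)=\min_{N\in\mathcal N_f}\mathcal H^f_t(F\setminus N).$$
In particular, $\mathcal H^f(F\cap G)=0$ almost surely if $F\in\mathcal N_f$, and $\mathcal H^f(F\cap G)>0$ almost surely otherwise.

So the Hausdorff–Cantelli lemma, applied on countably many pieces, is the only obstruction to positive measure. Applying the theorem to $f(r)=r^s$ gives, almost surely,
$$\dim_H(F\cap G)=\inf\Big\{s>0:\ F=\bigcup_{j=1}^\infty A_j\text{ with }\sum_n\mathbb E\,\mathcal H^s_\infty(A_j\cap E_n)<\infty\text{ for all }j\Big\}.$$
This holds for all laws, radii and shapes. The formula is variational, but it can be evaluated in concrete cases.

**Corollary 3.** Let $E_n\subset\mathbb R^d$ be open balls with radii $r_n\to0$ and independent centres of law $\mu$. Suppose that $f(r)/r^a$ is nonincreasing for some $0<a<\overline{\dim}_H\mu$. Assume one of the following.

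(i) $\mu$ is arbitrary, $r_n=n^{-1/s}$, and $f(r)/r^s$ is monotone.

(ii) $\mu$ is self-similar, with no separation condition, and the radii are arbitrary.

Then almost surely $\mathcal H^f(G)=0$ if $\sum f(r_n)<\infty$, and $\mathcal H^f(G)=\infty$ otherwise.

In particular, for $r_n=n^{-1/s}$ and $s<\overline{\dim}_H\mu$, the equality $\dim_HG=s$ of [JJMS] improves to $\mathcal H^s(G)=\infty$.

**Sources of ideas.** Lemma 1 is a form of the instability of Hausdorff content [Fe, MO]. Lemma 2 is modelled on the Baire property of fine topologies and on Fuglede's quasi-topology [Fu]. Working directly with covers rather than with a mass distribution is in the spirit of [EB]. Lemma 4 is a weak form of the increasing sets lemma [Dv].

## 3. Proof of Theorem A

Let $\mathcal N$ be a $\sigma$-ideal of subsets of $X$ that contains all $\mathcal H^f$-null sets. Put
$$\mathcal H^{f,\mathcal N}_t(A)=\inf_{N\in\mathcal N}\mathcal H^f_t(A\setminus N),\qquad\Psi=\mathcal H^{f,\mathcal N}_\infty.$$
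Since $\mathcal N$ is closed under countable unions, the infimum is attained. Indeed, a single $N$ attains it for any countable list of pairs $(A,t)$. It follows that $\Psi$ is an outer measure, that $\Psi\le\Phi$, and that the $\Psi$-null sets are exactly the members of $\mathcal N$. It also follows that $\mathcal H^{f,\mathcal N}_0=\sup_{t>0}\mathcal H^{f,\mathcal N}_t$.

Call $T$ *summable* if $T=\bigcup_iC_i$ for a countable family of nonempty bounded closed sets of finite cost. Say that $U$ is *thick in $A$* if, for every summable $T$,
$$(A\cap U)\setminus T\in\mathcal N\quad\Longrightarrow\quad A\setminus T\in\mathcal N.$$

Given such a $T$, pick $y_i\in C_i$ and set
$$L_M=\bigcup_{i>M}\{x:d(x,y_i)\le10|C_i|\},\qquad L=\bigcap_ML_M.$$
By (D), $L$ is $\mathcal H^f$-null. We will use the following observation.

$(\star)$ *If a ball $B$ of radius $r$ contains a point outside $L_M$ and misses $C_1,\dots,C_M$, then every $C_i$ meeting $B$ has $i>M$ and $|C_i|<r/4$. In particular, $C_i\subset\frac54B$.*

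Indeed, for $x\in B\setminus L_M$ we have $10|C_i|<d(x,y_i)\le2r+|C_i|$.

We also use the Vitali covering lemma: a family of balls with bounded radii has a countable disjoint subfamily whose $4$-fold enlargements cover its union. The usual proof works with any factor greater than $3$.

**Lemma 1.** Let $\mu$ be an outer measure whose null sets lie in $\mathcal N$, and let $A,U\subset X$ be arbitrary. Suppose that for every $x\in A$ outside a member of $\mathcal N$ there are $c>0$ and balls $B\ni x$ of arbitrarily small radius with $\Psi(A\cap U\cap B)\ge c\mu(5B)$. Then $U$ is thick in $A$.

*Proof.* Let $T=\bigcup C_i$ be summable, with $(A\cap U)\setminus T\in\mathcal N$. Let $A_c$ be the set of points of $A\setminus(T\cup L)$ at which the hypothesis holds with constant $c$.

Fix $M$. Each $x\in A_c$ lies outside $L_{M'}$ for some $M'\ge M$, and has positive distance from $C_1\cup\dots\cup C_{M'}$. By $(\star)$, $x$ lies in a ball $B$ of radius at most $1$ with
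$$c\mu(5B)\le\Psi(A\cap U\cap B)\le\sum_{i>M,\ C_i\subset\frac54B}f(|C_i|).$$
Apply the covering lemma to the balls $\frac54B$ and sum over the disjoint subfamily. This gives $c\mu(A_c)\le\sum_{i>M}f(|C_i|)$. Letting $M\to\infty$ yields $\mu(A_c)=0$. Taking $c=1,\frac12,\frac13,\dots$ shows that $A\setminus T\in\mathcal N$. ∎

**Lemma 2.** Let $Y$ be a Polish space with countable base $\mathcal W$. Let $\pi:Y\to X$ be continuous, and put $F=\pi(Y)$. Suppose that each of the open sets $U_k$ is thick in $\pi(W)$ for every $W\in\mathcal W$.

(a) For all $t\in[0,\infty]$, $\ \mathcal H^f_t(F\cap G)\ge\mathcal H^{f,\mathcal N}_t(F)$.

(b) If $\mathcal N$ contains all sets of finite $\mathcal H^f$-measure and $F\notin\mathcal N$, then $F\cap G$ is not $\sigma$-finite for $\mathcal H^f$.

*Proof.* Let $T_0$ be summable with $F\setminus T_0\notin\mathcal N$. For (a), put $P_k=\emptyset$. For (b), let $P_1,P_2,\dots$ be any sets of finite $\mathcal H^f$-measure. We claim that $F\cap G$ contains a point outside $T_0\cup\bigcup_kP_k$.

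Fix a complete compatible metric on $Y$. We construct sets $W_k\in\mathcal W$ and summable sets $T_k=\bigcup_iC_{k,i}$ such that
$$\pi(W_k)\setminus T_k\notin\mathcal N.\tag{1}$$
A suitable $W_0$ exists because $\mathcal W$ is countable. Suppose that $W_{k-1}$ and $T_{k-1}$ have been chosen, and put $R=\pi(W_{k-1})\setminus T_{k-1}$.

There is a summable $T'\supset P_k$ with $R\setminus T'\notin\mathcal N$. In case (a), take $T'=\emptyset$. In case (b), let $T^{(m)}$ be the union of a cover of $P_k$ by closed sets of diameter at most $1/m$, with cost at most $\mathcal H^f(P_k)+1$. Then $\bigcap_mT^{(m)}$ has finite $\mathcal H^f$-measure, so it lies in $\mathcal N$. As $R\notin\mathcal N$, some $T^{(m)}$ works.

Put $T_k=T_{k-1}\cup T'$, and consider the open set
$$O=W_{k-1}\cap\pi^{-1}\Big(U_k\setminus\bigcup_{j,i\le k}C_{j,i}\Big).$$
The closed sets removed here lie in $T_k$. Hence
$$\pi(O)\setminus T_k=(\pi(W_{k-1})\cap U_k)\setminus T_k,$$
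and by thickness this set is not in $\mathcal N$. Now $O$ is a countable union of members of $\mathcal W$ that have diameter less than $1/k$ and closure inside $O$. One of them satisfies (1); call it $W_k$.

By completeness there is $y\in\bigcap_kW_k$. The point $\pi(y)$ lies in $F$ and in every $U_k$, but in no $C_{j,i}$. This proves the claim.

Taking $T_0=\emptyset$ gives (b). For (a), the claim shows that every closed cover of $F\cap G$ of finite cost covers $F$ up to a member of $\mathcal N$. Taking closures does not change diameters, so (a) follows for $t>0$. Let $t\to0$ for the remaining case. ∎

*Proof of Theorem A.* Let $\mathcal N$ consist of the unions of a $\mu$-null set and an $\mathcal H^f$-null set. Then $\mathcal H^{f,\mathcal N}_t=\mathcal H^{f,\mu}_t$. If $W$ is open, all sufficiently small balls containing a given point of $W$ lie in $W$. So (H) and Lemma 1 show that $U_k$ is thick in every open set. Apply Lemma 2 to the Polish space $Y=V$ and the inclusion map. ∎

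## 4. Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* The gauge $f$ is doubling, so (D) holds. For small $\rho$ and $|C|\le\rho$,
$$\mu(C)\lesssim g(|C|)\le f(|C|)\,g(\rho)/f(\rho).$$
Letting $\rho\to0$ shows that $\mu$ vanishes on sets of finite $\mathcal H^f$-measure. Taking $\rho=2r$ shows that, for small $r$ and every $\mu$-null set $N$,
$$\Phi(B(x,r)\setminus N)\gtrsim f(r).\tag{2}$$

Apply Lemma 1 with the ideal of $\mathcal H^f$-null sets and the outer measure $\Phi$. By (2) and (D), $X\setminus N$ is thick in every open $V$. Thus every closed cover of $V\setminus N$ of finite cost covers $\mathcal H^f$-almost all of $V$. Consequently
$$\mathcal H^{f,\mu}_t(V)=\mathcal H^f_t(V)\qquad(V\text{ open},\ 0\le t\le\infty).\tag{3}$$

Assume (a). Apply (3) to the intersection of $U_k$ with the open ball of radius $2r$ about $x$. This gives
$$\mathcal H^{f,\mu}_\infty(U_k\cap B(x,2r))\ge\Phi(U_k\cap B(x,r)).$$
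Since $\mu(B(x,10r))\lesssim g(r)$, (H) holds. Theorem A and (3) give (b) and the non-$\sigma$-finiteness.

Conversely, (b) and (2) give $\Phi(U_k\cap B(x,r))\gtrsim f(r)$ for small $r$, which implies (a).

Finally, assume $(*)$, and let $B_0=B(x,r)$ be small. For $\rho\le|B_0|$ we have $(\rho/|B_0|)^\delta\le f(\rho)/f(|B_0|)$. So $\nu(C)\lesssim f(|C|)/\min\{f(|B_0|),C_0\}$ for every $C\subset B_0$. Summing over covers gives, for small $r$,
$$\Phi(U_k\cap B_0)\gtrsim f(|B_0|)\gtrsim\mu(B_0)\gtrsim r^\delta.$$
This is (a). ∎

**Sharpness.** In $\mathbb R^d$, the denominator $r^d$ in (a) cannot be replaced by any positive function $h$ with $\liminf_{r\to0}h(r)/r^d=0$. Choose small $r_n\to0$ with $\sum h(r_n)r_n^{-d}<\infty$, and choose $\rho_n$ with $f(\rho_n)=h(r_n)$. Then $\rho_n\le r_n/2$ for large $n$. Let $E_n$ be the open $\rho_n$-neighbourhood of $\frac{r_n}{2\sqrt d}\mathbb Z^d$. By (2), $\Phi(E_n\cap B(x,r_n))\gtrsim h(r_n)$ for every $x$ and all large $n$. Yet $\mathcal H^f(G)=0$, by the Hausdorff–Cantelli lemma applied in bounded sets.

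*Proof of Corollary 2.* Case (i) is immediate from Theorem A.

In case (ii), take $\mathcal N$ as in the proof of Theorem A. By Lemma 2, it suffices to show that $U_k$ is thick in every open $W$. Suppose instead that $T=\bigcup C_i$ is summable, $(W\cap U_k)\setminus T\in\mathcal N$, and $W\setminus T\notin\mathcal N$. Then $\mu(W\setminus(T\cup L))>0$. So for some $M_0$ there is a compact set $K\subset W\setminus(T\cup L_{M_0})$ with $\mu(K)>0$. Choose an open set $\Omega\supset K$ with $\mu(\Omega\setminus K)\le\gamma\mu(K)/2$.

Fix $M\ge M_0$. Apply the covering property to $\Omega$ with sufficiently large indices, and discard the balls that miss $K$. We obtain disjoint balls $B_n$ with $n\ge k$ and total measure at least $\gamma\mu(K)/2$. They meet $K$, lie in $W$, and miss $C_1,\dots,C_M$. Thus $(\star)$ applies to each of them.

A set $C_i$ of positive diameter meets at most $3^d$ of these balls. Indeed, each ball that it meets contains a ball of radius $|C_i|$ lying inside $B(y_i,3|C_i|)$, and we can compare volumes. Therefore
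$$\tfrac12c\gamma\mu(K)\le\sum_n\Psi(E_n)\le3^d\sum_{i>M}f(|C_i|),$$
where $n$ runs over the chosen balls. Letting $M\to\infty$ gives a contradiction.

The last assertion holds because every set of full $\mu$-measure has dimension greater than $s$. ∎

## 5. Proof of Theorem B

Content is far from additive. The next lemma shows that it nevertheless increases by a definite amount when a set is added away from the places that are already well filled.

Let $\mathcal N$ and $\Psi$ be as in Section 3, and fix a bounded set $A$. For $S\subset A$, call a set $C\subset A$ *heavy* if $\Psi(S\cap C)>\frac12f(|C|)$. Let $S^*$ be the union of all heavy sets. Heavy sets have positive diameter, and $S^*$ increases with $S$.

**Lemma 3.** For all $S,E\subset A$,
$$\Psi(E\setminus S^*)\le2\big(\Psi(S\cup E)-\Psi(S)\big).$$

*Proof.* Cover $S\cup E$, up to a member of $\mathcal N$, by sets $C_i\subset A$ of total cost at most $\Psi(S\cup E)+\varepsilon$. Let $\sigma$ be the cost of those $C_i$ that are not heavy. These cover $E\setminus S^*$ up to a member of $\mathcal N$, so $\Psi(E\setminus S^*)\le\sigma$. Also
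$$\Psi(S)\le\sum_i\Psi(S\cap C_i)\le\sum_if(|C_i|)-\frac\sigma2\le\Psi(S\cup E)+\varepsilon-\frac\sigma2.$$
Let $\varepsilon\to0$. ∎

**Lemma 4.** If sets $A_m$ increase to a bounded set $A$, then $\Phi(A)\le3\kappa\sup_m\Phi(A_m)$.

*Proof.* Use the ideal of $\mathcal H^f$-null sets, so that $\Psi=\Phi$. We first show that
$$\Phi(S^*)\le3\kappa\Phi(S)\qquad(S\subset A).\tag{4}$$
Cover $S$ by nonempty sets $C_i$ of total cost $\sigma$, and pick $y_i\in C_i$. A heavy set $C$ that meets some $C_i$ with $|C_i|\ge|C|$ lies in $B(y_i,2|C_i|)$. These balls have total content at most $\kappa\sigma$.

For every other heavy $C$, pick $x\in C$. The ball $B(x,2|C|)$ contains all the $C_i$ that meet $C$, and their cost exceeds $f(|C|)/2$. By the covering lemma and (D), the union of these balls has content at most $2\kappa\sigma$. This proves (4).

For $R\subset A$, put $\lambda(R)=\sup_m\Phi(R\cap A_m)$. Given $\eta>0$, choose $m$ with $\Phi(R\cap A_m)\ge\lambda(R)-\eta/2$, and let $H=(R\cap A_m)^*$. By (4), and by Lemma 3 with $E=R\cap A_{m'}$ for $m'\ge m$,
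$$\Phi(H)\le3\kappa\lambda(R),\qquad\lambda(R\setminus H)\le\eta.$$
Start from $R_0=A$ and apply this with $\eta=\varepsilon2^{-j}$ to obtain $R_j=R_{j-1}\setminus H_j$ for $j\ge1$. Then $\lambda(\bigcap R_j)=0$, so $\Phi(\bigcap R_j)=0$ by countable subadditivity. Hence
$$\Phi(A)\le\sum_j\Phi(H_j)\le3\kappa(\lambda(A)+\varepsilon).\qquad∎$$

*Proof of Theorem B.* Take $\mathcal N=\mathcal N_f$, which is a $\sigma$-ideal containing the $\mathcal H^f$-null sets.

If $A$ is convergent, then almost surely $\sum_n\Phi(A\cap E_n)<\infty$, and so $\mathcal H^f(A\cap G)=0$. Hence each fixed $N\in\mathcal N$ satisfies $\mathcal H^f(N\cap G)=0$ almost surely. Choosing a minimising $N$ gives the upper bound.

For the lower bound, let $E_n^m=\bigcup_{j\in J_n,\,j\le m}O_j$. This random set takes finitely many values. For bounded deterministic $Z$, put
$$e_n(Z)=\sup_m\mathbb E\,\Psi(Z\cap E_n^m).$$
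This quantity is finite and monotone in $Z$.

*Step 1. If $\sum_ne_n(Z)<\infty$, then $Z\in\mathcal N$.*

Choose one $N\in\mathcal N$ such that $\Phi((Z\setminus N)\cap O)=\Psi(Z\cap O)$ for every finite union $O$ of basic sets. By Lemma 4,
$$\Phi((Z\setminus N)\cap E_n)\le3\kappa\sup_m\Psi(Z\cap E_n^m).$$
By monotone convergence, the right side has expectation $3\kappa e_n(Z)$. So $Z\setminus N$ is convergent, and $Z\in\mathcal N$.

*Step 2. For fixed $k$ and fixed bounded $A$, almost surely $A\setminus(A\cap U_k)^*\in\mathcal N$.*

Put $S_k=\emptyset$. For $n\ge k$, define
$$Z_n=A\setminus S_n^*,\qquad S_{n+1}=S_n\cup(A\cap E_n^{m_n}),$$
where the deterministic integers $m_n$ are chosen recursively as follows. The set $Z_n$ takes finitely many values and is a measurable function of $J_k,\dots,J_{n-1}$. Choose $m_n$ so large that
$$\mathbb E\,\Psi(Z\cap E_n^{m_n})\ge e_n(Z)-2^{-n}$$
for each of these values $Z$. By independence and Lemma 3,
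$$\mathbb E\,e_n(Z_n)\le\mathbb E\,\Psi(Z_n\cap E_n^{m_n})+2^{-n}\le2\,\mathbb E\big[\Psi(S_{n+1})-\Psi(S_n)\big]+2^{-n}.$$
The sum telescopes, giving
$$\mathbb E\sum_{n\ge k}e_n(Z_n)\le2\Psi(A)+1<\infty.$$
So $\sum_ne_n(Z_n)<\infty$ almost surely. Since $S_n\subset A\cap U_k$, the set $A\setminus(A\cap U_k)^*$ lies in every $Z_n$. Step 1 therefore applies to almost every realisation of this set.

*Step 3. For fixed $k$ and any fixed $A\subset X$, almost surely $U_k$ is thick in $A$.*

For each $p\in\mathbb N$, write $A$ as a countable union of sets of diameter at most $1/p$. Apply Step 2 to all these sets. Almost surely, every $x\in A$ outside a member of $\mathcal N$ lies in sets $C$ of arbitrarily small positive diameter with $\Psi(A\cap U_k\cap C)>f(|C|)/2$. For $B=B(x,|C|)$, (D) then gives
$$\Psi(A\cap U_k\cap B)\ge\frac1{2\kappa}\Psi(5B).$$
Apply Lemma 1 with the outer measure $\mu=\Psi$.

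*Step 4. Conclusion.*

Write $F=\pi(Y)$, with $Y$ Polish and $\pi$ continuous. Let $\mathcal W$ be a countable base of $Y$. By Step 3, almost surely every $U_k$ is thick in every $\pi(W)$ with $W\in\mathcal W$. Lemma 2(a) gives the lower bound. ∎

## 6. Proof of Corollary 3

The gauge $f$ is doubling, so the convergence case is the Hausdorff–Cantelli lemma. Assume that $\sum f(r_n)=\infty$.

Fix $b$ with $a<b<\overline{\dim}_H\mu$. In $\mathbb R^d$, $\overline{\dim}_H\mu$ is the essential supremum of the lower local dimension of $\mu$. So there is a bounded Borel set $D$ with $\mu(D)>0$ and
$$\mu(D\cap C)\lesssim|C|^b\quad\text{for all }C.\tag{5}$$
It suffices to show that convergent subsets of $D$ are $\mu$-null. In that case (5) gives $\mathcal H^b(D\setminus N)>0$ for every $N\in\mathcal N_f$. Since $f(r)\gtrsim r^a$ near $0$, we get $\mathcal H^f(D\setminus N)=\infty$, and Theorem B applies.

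We may restrict attention to Borel sets. Indeed, let $A\subset D$ be convergent. For each finite union $O$ of basic sets, choose a Borel set $P_O\supset A\cap O$ with $\Phi(P_O)=\Phi(A\cap O)$. The Borel set $A'=D\cap\bigcap_O(P_O\cup O^c)$ contains $A$. By Lemma 4, $\Phi(A'\cap V)\le3\kappa\Phi(A\cap V)$ for all open $V$, so $A'$ is convergent.

Let then $A\subset D$ be Borel with $\mu(A)>0$. We show that $A$ is not convergent. The monotonicity of $f(r)/r^a$ gives
$$\Phi(Z)\ge f(\rho)\rho^{-a}\mathcal H^a_\infty(Z)\qquad(|Z|\le\rho).\tag{6}$$

**Case (i).** We may assume that $A$ lies in a half-open dyadic unit cube $Q_0$. Put $\nu=\mu|_A$, and write $\ell(Q)$ for side length. Let $m(Q)$ be the infimum of $\sum\ell(R)^a$ over covers of $A\cap Q$ by dyadic subcubes $R$ of $Q$. Then $m(Q)\asymp\mathcal H^a_\infty(A\cap Q)$, and
$$m(Q)=\min\Big\{\ell(Q)^a,\sum_{Q'\text{ child of }Q}m(Q')\Big\}.$$
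By (5), we also have $\nu(Q)\lesssim\ell(Q)^{b-a}m(Q)$.

Call $Q$ *full* if $m(Q)=\ell(Q)^a$. Iterate the recursion from any dyadic cube $Q$, stopping at full cubes. This shows that the maximal full subcubes $R$ of $Q$ satisfy $\sum\ell(R)^a\le m(Q)$. The cubes of side $2^{-k}$ not yet stopped have total $\nu$-mass $\lesssim2^{-k(b-a)}m(Q)$. So the maximal full subcubes cover $\nu$-almost all of $Q$.

Let $\mathcal G_1$ consist of the maximal full subcubes of $Q_0$. Let $\mathcal G_{j+1}$ consist of the maximal full subcubes of the children of members of $\mathcal G_j$. Each $\mathcal G_j$ covers $\nu$-almost every point, and by induction $\sum_{Q\in\mathcal G_j}\ell(Q)^a\le2^{dj}$.

Fix an integer $q>d/(b-a)$. By (5), the cubes of $\mathcal G_j$ with side less than $2^{-qj}$ have total $\nu$-mass $\lesssim2^{dj-(b-a)qj}$. This is summable in $j$. Hence $\nu$-almost every $x$ lies in full cubes of sides $2^{-k_j}$, where $k_1<k_2<\cdots$ and $k_j\le qj$ for all large $j$.

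Put $\varphi(r)=f(r)/r^s$. The divergence of $\sum f(r_n)$ is equivalent to that of $\sum_k\varphi(2^{-k})$. Since $\varphi$ is monotone, it follows that $\sum_j\varphi(2^{-k_j})=\infty$ for each such $x$.

Let $\Gamma_k$ be the union of the full cubes of side $2^{-k}$. For large $k$, there are $\asymp2^{ks}$ indices $n$ with $\sqrt d\,2^{-k}<r_n\le2\sqrt d\,2^{-k}$. If the centre of such an $E_n$ lies in $\Gamma_k$, then $E_n$ contains a full cube of side $2^{-k}$. In that case $\Phi(A\cap E_n)\gtrsim f(2^{-k})$ by (6). Therefore, for some $k_0$,
$$\sum_n\mathbb E\,\Phi(A\cap E_n)\gtrsim\int\sum_{k\ge k_0}\varphi(2^{-k})\mathbf 1_{\Gamma_k}\,d\mu=\infty.$$

**Case (ii).** Let $K$ be the attractor and put $\eta=\mu(A)$. Self-similar measures are exact dimensional [FH]: the local dimension exists and is constant almost everywhere. So (5) holds on sets of measure arbitrarily close to $1$. Consequently there is $c>0$ such that $\mu(Z)\ge\eta/2$ implies $\mathcal H^a_\infty(Z)\ge c$.

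For small $r$, iterate the self-similarity relation to write $\mu=\sum_wp_w\,\mu\circ g_w^{-1}$. Here $\sum p_w=1$, and the similarities $g_w$ have ratios $\asymp r$ and satisfy $|g_w(K)|<r$. The words $w$ with $\mu(g_w^{-1}A)\ge\eta/2$ have total weight at least $\eta/2$. So the union of the corresponding sets $g_w(K)$ has $\mu$-measure at least $\eta/2$.

For each such word, scaling gives $\mathcal H^a_\infty(A\cap g_w(K))\gtrsim r^a$. An open ball of radius $r$ centred in $g_w(K)$ contains $g_w(K)$. By (6), $\mathbb E\,\Phi(A\cap E_n)\gtrsim f(r_n)$ for all large $n$. So $A$ is not convergent. ∎
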